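# Crowded pseudocompact spaces are resolvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every pseudocompact Tychonoff space without isolated points has $\omega_1$ pairwise disjoint dense subsets. This solves a problem of Comfort and García-Ferreira from 1996, which was open even for two dense subsets. It also answers a question of Pavlov and proves a conjecture of Juhász, van Mill, Soukup and Szentmiklóssy. Under the Singular Cardinal Hypothesis we improve $\omega_1$ to $\mathfrak c$, and we show that every regular countably compact space is maximally resolvable.

## 1. Introduction

All spaces are Hausdorff. We call a space $X$:

- *crowded* if it has no isolated points;
- *$\mu$-resolvable* if it has $\mu$ pairwise disjoint dense subsets, and *resolvable* if this holds for $\mu=2$;
- *maximally resolvable* if it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least size of a nonempty open set;
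- *$\pi$-regular* if every nonempty open set contains the closure of a nonempty open set;
- *feebly compact* if every locally finite family of nonempty open sets is finite.

Regular spaces are $\pi$-regular, and countably compact spaces are feebly compact. A Tychonoff space is pseudocompact if and only if it is feebly compact.

### Previous results

Comfort and García-Ferreira [2] asked whether every crowded pseudocompact Tychonoff space is resolvable. Pavlov [14] asked the same for regular feebly compact spaces.

Van Mill [12] proved that crowded pseudocompact spaces of countable cellularity are $\mathfrak c$-resolvable. Ortiz-Castillo and Tomita [13] proved resolvability when the cellularity is at most $\mathfrak c$. The strongest previous result is due to Juhász, Soukup and Szentmiklóssy. Let $\Phi(\lambda,\mu)$ say that $\lambda^\omega$, with $\lambda$ discrete, has a coloring with $\mu$ colors in which every homeomorphic copy of the Cantor set receives every color.

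**Theorem 1.1** ([8, Theorem 1.1]). *Let $X$ be crowded, feebly compact and $\pi$-regular. If $\Phi(\lambda,\mu)$ holds whenever $X$ has $\lambda$ pairwise disjoint nonempty open sets, then $X$ is $\mu$-resolvable.*

They deduce $\mathfrak c$-resolvability for cellularity below $\mathfrak c^{+\omega}$, or below $\mathfrak c^{+\omega_1}$ if CH fails. They deduce it for arbitrary cellularity if $\nu^\omega=\nu^+$ and $\square_\nu$ hold for all singular $\nu$ of countable cofinality. They also report a result of Weiss that $\Phi(\lambda,\omega_1)$ holds for all $\lambda$ after adding $\omega_1$ Cohen reals.

In ZFC even $2$-resolvability remained open [8, 11]. In 2025, Juhász, van Mill, Soukup and Szentmiklóssy [6, §3] conjectured that ZFC proves every crowded pseudocompact space to be $\omega$-resolvable.

Crowded regular countably compact spaces are $\omega_1$-resolvable by a theorem of Pytkeev [15], extended to $\pi$-regular spaces in [7]. Whether they are maximally resolvable is asked in [7, Problem 3.7] and described as completely open in [8]. Lipin [10] proved that they are when $|X|=\Delta(X)$ has countable cofinality.

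### New results

**Theorem A (ZFC).** *Every crowded feebly compact $\pi$-regular space $X$ is $\omega_1$-resolvable. Moreover, the $\omega_1$ dense sets can be chosen inside any prescribed comeager subset of $X$.*

This answers the questions of Comfort–García-Ferreira and Pavlov, proves the conjecture in [6], and contains Pytkeev's theorem.

We write SCH for the Singular Cardinal Hypothesis, which follows from GCH. We use only its consequence that $\nu^\omega\le\nu^+$ for all $\nu\ge\mathfrak c$ [5, Theorem 5.22].

**Theorem B.** *If either CH or SCH holds, every crowded feebly compact $\pi$-regular space is $\mathfrak c$-resolvable.*

Thus the square principles used in [8] are unnecessary.

**Theorem C.** *Let $X$ be a crowded countably compact $\pi$-regular space.*

1. *In ZFC, $X$ is maximally resolvable if $|X|=\Delta(X)$ is a regular cardinal, or if $|X|<\mathfrak c^{+\omega_1}$.*
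2. *Under SCH, $X$ is maximally resolvable.*

So a positive answer to the maximal resolvability problem is consistent. We do not decide whether Theorems B and C(2) hold in ZFC.

### Method

We follow Bezhanishvili and Fernández-Duque [1, §4] in working modulo meager sets, and our argument resembles their Baire resolvability method. They find a family of witnesses such that every set $W\setminus M$, with $W$ nonempty open and $M$ meager, contains one. A partition that splits every witness then has nowhere meager parts. Their witnesses are compact sets, few enough to be split by the Disjoint Refinement Lemma.

A pseudocompact space need not have any infinite compact subsets, so we use different witnesses. Locally, one of two things happens. Either dense meager sets can be removed $\omega_1$ times in succession, or meager and nowhere dense sets coincide inside a comeager set. In the second case we build disjoint layers, indexed by ordinals, such that the indices of the layers met by $W\setminus M$ include all points of countable cofinality in some club. Disjoint stationary sets split all these witnesses at once, however many there are. Lemma 3.1 supplies the points of the layers.

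## 2. Layers and escape trees

The words *nowhere dense* and *meager* always refer to the ambient space $X$. We begin with a standard localization.

**Lemma 2.1.** *Let $Z\subseteq X$. Suppose every nonempty open set contains a nonempty open $U$ such that $Z\cap U$ contains $\mu$ disjoint sets dense in $U$. Then $Z$ contains $\mu$ disjoint sets dense in $X$.*

*Proof.* Take a maximal disjoint family of such sets $U$. Its union is dense. For each $i<\mu$, take the union of their $i$-th dense subsets. ∎

For the rest of this section, $\kappa$ is a regular uncountable cardinal. Put
$$S_\kappa=\{\delta<\kappa:\operatorname{cf}\delta=\omega\}.$$
"For almost all $\delta\in S_\kappa$" means "for all $\delta\in S_\kappa\cap C$, for some club $C\subseteq\kappa$".

**Lemma 2.2.** *Let $\langle L_\delta:\delta\in S_\kappa\rangle$ be pairwise disjoint sets. There are disjoint subsets $E_i$ $(i<\kappa)$ of their union such that any set meeting $L_\delta$ for almost all $\delta$ meets every $E_i$.*

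*Proof.* Split $S_\kappa$ into disjoint stationary sets $T_i$ $(i<\kappa)$ by Solovay's theorem [5, Theorem 8.10]. Let $E_i=\bigcup_{\delta\in T_i}L_\delta$. ∎

Let $\langle D_\alpha:\alpha<\kappa\rangle$ be a $\subseteq$-increasing sequence of subsets of $X$, and write $D_{<\delta}=\bigcup_{\alpha<\delta}D_\alpha$. An *escape tree in $W$* for this sequence is a family $\langle W_s:s\in\kappa^{<\omega}\rangle$ of open subsets of $W$ such that, for all $s$ and $\alpha$,
$$W_s\cap D_{<\kappa}\ne\emptyset,\qquad \overline{W_{s^\frown\alpha}}\subseteq W_s,\qquad W_{s^\frown\alpha}\cap D_\alpha=\emptyset .$$

**Lemma 2.3.** *Suppose $X$ is $\pi$-regular, each $D_\alpha$ is nowhere dense, and $W$ is a nonempty open subset of $\overline{D_{<\kappa}}$. Then there is an escape tree in $W$. Given nowhere dense sets $F_n$ $(n<\omega)$, we may also require $W_s\cap F_{|s|}=\emptyset$ for all $s$.*

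*Proof.* Let $W_\emptyset=W\setminus\overline{F_0}$. Recursively choose $W_{s^\frown\alpha}$ nonempty and open, with closure contained in $W_s\setminus\overline{D_\alpha\cup F_{|s|+1}}$. Every nonempty open subset of $W$ meets $D_{<\kappa}$. ∎

**Lemma 2.4.** *Given an escape tree, for almost all $\delta\in S_\kappa$ there is $b\in\kappa^\omega$ such that the sets $W_n=W_{b\restriction n}$ satisfy:*

1. *every $W_n$ meets $D_{<\delta}$;*
2. *$\bigcap_n\overline{W_n}=\bigcap_nW_n$, and this set misses $\overline{D_\alpha}$ for every $\alpha<\delta$.*

*Proof.* For each $s$ choose $g(s)<\kappa$ with $W_s\cap D_{g(s)}\neq\emptyset$. Almost all $\delta\in S_\kappa$ satisfy $g[\delta^{<\omega}]\subseteq\delta$. For such a $\delta$, let $b$ be an increasing sequence cofinal in $\delta$.

Then (1) holds because $g(b\restriction n)<\delta$. For (2), we have $\overline{W_{n+1}}\subseteq W_n$, and the open set $W_{n+1}$ misses $\overline{D_{b(n)}}$. ∎

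## 3. Proof of Theorem A

Throughout this section, $X$ is crowded, feebly compact and $\pi$-regular.

By feeble compactness, every sequence of nonempty open sets has a *cluster point*: a point each of whose neighborhoods meets infinitely many terms. It follows that $X$ is a Baire space. Indeed, given a nonempty open $W_0$ and nowhere dense sets $F_n$, choose nonempty open sets with $\overline{W_{n+1}}\subseteq W_n\setminus\overline{F_n}$. Any cluster point lies in $W_0\setminus\bigcup_nF_n$.

Closed subspaces of $X$ need not be feebly compact. The next lemma makes up for this.

**Lemma 3.1.** *For every nowhere dense $D\subseteq X$ there is a closed nowhere dense $D^*\supseteq D$ with the following property. If $W_0\supseteq W_1\supseteq\cdots$ are open sets that all meet $D$, then*
$$D^*\cap\bigcap_n\overline{W_n}\ne\emptyset .$$

*Proof.* Let $\mathcal V$ be a maximal disjoint family of nonempty open sets whose closures miss $D$. Since $X$ is $\pi$-regular and $D$ is nowhere dense, $\bigcup\mathcal V$ is dense. Hence $D^*=X\setminus\bigcup\mathcal V$ is closed and nowhere dense, and it contains $D$.

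Every open set $W$ that meets $D$ meets infinitely many members of $\mathcal V$. For if it met only $V_1,\dots,V_k$, then
$$W\setminus(\overline{V_1}\cup\dots\cup\overline{V_k})$$
would be an open set containing $W\cap D\neq\emptyset$ and missing the dense set $\bigcup\mathcal V$.

We can therefore choose distinct $V_n\in\mathcal V$ with $V_n\cap W_n\ne\emptyset$. Let $x$ be a cluster point of $\langle V_n\cap W_n:n<\omega\rangle$. Since the $W_n$ decrease, $x\in\bigcap_n\overline{W_n}$. Each member of $\mathcal V$ is open and meets at most one term of the sequence, so it cannot contain $x$. Thus $x\in D^*$. ∎

**Proposition 3.2.** *Let $U$ be nonempty and open, and let $Y\subseteq U$ be such that $U\setminus Y$ is meager. Suppose that every meager subset of $Y$ is nowhere dense. Then there are a nonempty open $V\subseteq U$ and uncountably many disjoint subsets of $Y$, each of which meets every nonempty open subset of $V$ in a nonmeager set.*

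*Proof.* Let $\kappa$ be the least size of a family of nowhere dense subsets of $Y$ whose union is not nowhere dense. Such a family exists, because singletons are nowhere dense and $Y$ is dense in $U$. By hypothesis, $\kappa>\omega$.

The cardinal $\kappa$ is regular. Otherwise we could group such a family into $\operatorname{cf}\kappa$ subfamilies of size less than $\kappa$. Each subfamily would have nowhere dense union, and these $\operatorname{cf}\kappa$ unions would contradict minimality.

Fix such a family $\{A_\alpha:\alpha<\kappa\}$ and put
$$V=U\cap\operatorname{int}\overline{\textstyle\bigcup_{\alpha<\kappa} A_\alpha}.$$
The interior is nonempty and contained in $\overline U$, so $V\neq\emptyset$. Using Lemma 3.1, define recursively
$$D_\alpha=A_\alpha\cup\bigcup_{\beta<\alpha}(Y\cap D_\beta^*)\qquad(\alpha<\kappa).$$
Each $D_\alpha$ is a union of fewer than $\kappa$ nowhere dense subsets of $Y$. It is therefore nowhere dense, and the recursion can continue. The sequence is increasing, and $V\subseteq\overline{D_{<\kappa}}$. The layers
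$$L_\delta=D_{\delta+1}\setminus D_{<\delta}\qquad(\delta\in S_\kappa)$$
are pairwise disjoint subsets of $Y$.

**Claim.** *If $W\subseteq V$ is nonempty open and $M$ is meager, then $W\setminus M$ meets $L_\delta$ for almost all $\delta\in S_\kappa$.*

Cover $M\cup(U\setminus Y)$ by nowhere dense sets $F_n$. By Lemma 2.3, take an escape tree in $W$ with $W_s\cap F_{|s|}=\emptyset$ for all $s$. For almost all $\delta$, Lemma 2.4 gives a branch $\langle W_n\rangle$ whose terms all meet $D_{<\delta}\subseteq D_\delta$. By Lemma 3.1 there is a point
$$x\in D_\delta^*\cap\bigcap_n\overline{W_n}=D_\delta^*\cap\bigcap_nW_n .$$
This point lies in $W$ and avoids every $F_n$, so $x\in Y\setminus M$. Hence $x\in Y\cap D_\delta^*\subseteq D_{\delta+1}$. By Lemma 2.4(2), $x\notin D_{<\delta}$. Thus $x\in L_\delta$, which proves the claim.

Lemma 2.2 now gives $\kappa$ disjoint subsets of $Y$, each of which meets every such set $W\setminus M$. They are as required. ∎

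**Proof of Theorem A.** Let $Z$ be comeager and let $U_0$ be nonempty open. By Lemma 2.1, it suffices to find $\omega_1$ disjoint subsets of $Z$ that are dense in a common nonempty open subset of $U_0$.

If some nonempty open $U\subseteq U_0$ and some $Y\subseteq Z\cap U$ satisfy the hypotheses of Proposition 3.2, we are done. Assume there is no such pair.

We show that every comeager $Z'\subseteq Z$ contains a meager dense subset of $U_0$. By our assumption, for every nonempty open $U\subseteq U_0$, the set $Z'\cap U$ has a meager subset that is not nowhere dense. Take a maximal disjoint family $\mathcal V$ of nonempty open sets $V\subseteq U_0$ for which some meager $M_V\subseteq Z'\cap V$ is dense in $V$. Then $\bigcup\mathcal V$ is dense in $U_0$, and so is $\bigcup_{V\in\mathcal V}M_V$. The latter set is meager, because a union of nowhere dense sets lying in pairwise disjoint open sets is nowhere dense.

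Now choose recursively, for $\alpha<\omega_1$, a meager dense subset $M_\alpha$ of $U_0$ with
$$M_\alpha\subseteq Z\setminus\bigcup_{\beta<\alpha}M_\beta .$$
This is possible because the right-hand side is comeager. The sets $M_\alpha$ are as required. ∎

A *$\Delta$-space* is a space in which every decreasing sequence of sets with empty intersection can be expanded to a sequence of open sets with empty intersection. Whether a crowded pseudocompact $\Delta$-space exists is asked in [6, §3]. Theorem A and an observation from [6, 9] give a negative answer.

**Corollary 3.3.** *Every pseudocompact Tychonoff $\Delta$-space has a dense set of isolated points.*

*Proof.* Otherwise some nonempty open $U$ contains no isolated points. Then $\overline U$ is crowded, regular and feebly compact, so it has disjoint dense subsets $E_n$ $(n<\omega)$. The sets $\bigcup_{m\ge n}E_m$ decrease and have empty intersection. Any open sets containing them have dense open traces on the Baire space $\overline U$, and therefore have a common point. This is a contradiction. ∎

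## 4. Proof of Theorem B

Under CH, Theorem B is Theorem A. If CH fails and SCH holds, it follows from Theorem 1.1 and the next proposition. The proposition is a Bernstein-type induction in the tradition of [4], and we include the proof for completeness.

**Proposition 4.1.** *In ZFC, $\Phi(\lambda,\mathfrak c)$ holds for all $\lambda\le\mathfrak c$. If SCH holds and $\mathfrak c>\omega_1$, it holds for all $\lambda$.*

*Proof.* If $\lambda\le\mathfrak c$, then $\lambda^\omega$ contains at most $\mathfrak c$ Cantor sets, since each is the closure of a countable set. The Disjoint Refinement Lemma (see [1, §4]) says that any family of at most $\mathfrak c$ sets of size $\mathfrak c$ can be shrunk to pairwise disjoint sets of size $\mathfrak c$. Use every color on each of the shrunken sets.

Now assume SCH and $\mathfrak c>\omega_1$. Call $Y\subseteq\lambda^\omega$ *colorable* if it has a coloring with $\mathfrak c$ colors in which every Cantor subset of $Y$ receives every color.

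**Claim.** *The union of an increasing well-ordered sequence $\langle Y_\alpha\rangle$ of colorable $F_\sigma$ sets is colorable.*

On $Y_\alpha\setminus\bigcup_{\beta<\alpha}Y_\beta$, use the coloring of $Y_\alpha$. Let $C$ be a Cantor subset of the union. An increasing union of countable sets has size at most $\omega_1<\mathfrak c$. Hence there is a least $\alpha$ such that $C\cap Y_\alpha$ is uncountable, and $C\cap\bigcup_{\beta<\alpha}Y_\beta$ has size at most $\omega_1$.

The uncountable $F_\sigma$ set $C\cap Y_\alpha$ contains a Cantor set, and hence $\mathfrak c$ disjoint Cantor sets. One of them misses $\bigcup_{\beta<\alpha}Y_\beta$, and it receives every color. This proves the claim.

We proceed by induction on $\lambda>\mathfrak c$. For $A\subseteq\lambda$ with $|A|<\lambda$, the set $A^\omega$ is closed, and it is colorable by the induction hypothesis. If $\operatorname{cf}\lambda>\omega$, apply the claim to $\lambda^\omega=\bigcup_{\alpha<\lambda}\alpha^\omega$.

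If $\operatorname{cf}\lambda=\omega$, use SCH to list $\lambda^\omega=\{x_\alpha:\alpha<\lambda^+\}$. Fix infinite cardinals $\lambda_n$ increasing to $\lambda$. Write each $\alpha<\lambda^+$ as an increasing union of sets $I_{\alpha,n}$ of size at most $\lambda_n$, and define recursively
$$A_{\alpha,n}=\operatorname{ran}(x_\alpha)\cup\bigcup_{\beta\in I_{\alpha,n}}A_{\beta,n},\qquad Y_\alpha=\bigcup_n(A_{\alpha,n})^\omega .$$
The sets $A_{\alpha,n}$ increase with $n$ and have size at most $\lambda_n$. By the claim, each $Y_\alpha$ is a colorable $F_\sigma$ set. The $Y_\alpha$ increase with $\alpha$, and $x_\alpha\in Y_\alpha$. A second application of the claim shows that $\lambda^\omega$ is colorable. ∎

## 5. Proof of Theorem C

Let $X$ be crowded, countably compact and $\pi$-regular. Inside a given nonempty open set, choose a nonempty open $U_1$ of least cardinality, and then a nonempty open $U$ with $\overline U\subseteq U_1$. The subspace $\overline U$ is again crowded, countably compact and $\pi$-regular, and
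$$|\overline U|=\Delta(\overline U)\ge\Delta(X).$$
By Lemma 2.1 we may therefore assume that $|X|=\Delta(X)=\tau$, and need only find one nonempty open $\tau$-resolvable subset. Since $X$ is crowded and Baire, $\tau>\omega$.

If $\tau\le\mathfrak c$, Theorem 1.1 and the first part of Proposition 4.1 apply. In §5.1 and §5.2 we treat, in ZFC, the cases where $\operatorname{cf}\tau=\omega$ and where $\tau$ is regular. Every cardinal strictly between $\mathfrak c$ and $\mathfrak c^{+\omega_1}$ is of one of these two kinds, so this proves part (1). In §5.3 we treat the remaining case under SCH, which proves part (2).

Countable compactness lets us use escape trees without Lemma 3.1.

**Lemma 5.1.** *Let $\kappa$ be regular and uncountable, and let $\langle D_\alpha:\alpha<\kappa\rangle$ be an increasing sequence of subsets of a countably compact subspace $K\subseteq X$. The sets*
$$L_\delta=(K\cap\overline{D_{<\delta}})\setminus\bigcup_{\alpha<\delta}\overline{D_\alpha}\qquad(\delta\in S_\kappa)$$
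*are pairwise disjoint. Every open $W$ in which there is an escape tree meets $L_\delta$ for almost all $\delta$.*

*Consequently, if all the $D_\alpha$ are nowhere dense but their union is not, then $X$ has a nonempty open $\kappa$-resolvable subset.*

*Proof.* Disjointness follows from $L_\delta\subseteq\overline{D_\delta}$. For $\delta$ and $W_n$ as in Lemma 2.4, choose $y_n\in W_n\cap D_{<\delta}$. The sequence $\langle y_n\rangle$ has a cluster point in $K$, and by Lemma 2.4(2) this point lies in $W\cap L_\delta$. For the last assertion, apply Lemmas 2.3 and 2.2 to the open subsets of $\operatorname{int}\overline{D_{<\kappa}}$. ∎

### 5.1. Countable cofinality

This case is Lipin's theorem [10]. We recall his argument in a form that we shall need again. Call $x\in X$ *$\nu$-robust* if for every $B\subseteq X$ with $|B|<\nu$ there is a countable $A\subseteq X\setminus B$ with $x\in\overline A$.

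**Lemma 5.2.**

1. *If $\nu>\operatorname{cf}\nu=\omega$, then every countably compact $K\subseteq X$ of size $\nu$ contains a $\nu$-robust point.*
2. *For each $j\in J$, let $\nu_j>|J|$ be an uncountable cardinal and let $Q_j$ be a set of at most $\nu_j$ points, all $\nu_j$-robust. Then there are disjoint sets $E_i$ $(i<\sup_j\nu_j)$ such that $Q_j\subseteq\overline{E_i}$ whenever $i<\nu_j$.*

*Proof.* (1) Suppose not, and for each $x\in K$ let $B_x$ witness that $x$ is not $\nu$-robust. Fix infinite cardinals $\mu_n$ increasing to $\nu$. Write $K$ as an increasing union of sets $K_n$ such that $|K_n|\le\mu_n$ and $|B_x|\le\mu_n$ for all $x\in K_n$. Choose
$$y_n\in K\setminus\bigcup_{x\in K_n}B_x .$$
The sequence $\langle y_n\rangle$ has a cluster point $x$ in some $K_m$. Then $x$ is in the closure of $\{y_n:n\ge m\}$, a countable set missing $B_x$. This is a contradiction.

(2) Ignore any empty $Q_j$. List $Q_j\times\nu_j$ as $\{(x_{\xi,j},i_{\xi,j}):\xi<\nu_j\}$. Well-order $J$ and order the pairs $(\xi,j)$ lexicographically. The pair $(\xi,j)$ has at most $|\xi|+|J|+\omega<\nu_j$ predecessors. By robustness, we can recursively choose disjoint countable sets $A_{\xi,j}$ with $x_{\xi,j}\in\overline{A_{\xi,j}}$. Put $E_i=\bigcup\{A_{\xi,j}:i_{\xi,j}=i\}$. ∎

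If $\operatorname{cf}\tau=\omega$, part (1) applied to closures of open sets shows that the $\tau$-robust points are dense. Part (2), with a single index, shows that $X$ is $\tau$-resolvable.

### 5.2. Regular cardinality

Suppose $\tau$ is regular, and identify the underlying set of $X$ with $\tau$. For $\alpha<\tau$ put
$$A_\alpha=\{x\in X: x\notin\overline{[\alpha,\beta)}\text{ for every }\beta<\tau\}.$$
These sets increase with $\alpha$. There are three cases.

*Some $A_\alpha$ is not nowhere dense.* Let $U=\operatorname{int}\overline{A_\alpha}$, and put $D_\beta=U\cap[\alpha,\beta)$ for $\beta<\tau$. Then $\overline{D_\beta}\subseteq\overline{A_\alpha}\setminus A_\alpha$, so $D_\beta$ is nowhere dense. The union of the $D_\beta$ is $U\setminus\alpha$, which is dense in $U$ because $\Delta(X)=\tau$. Apply Lemma 5.1.

*Every $A_\alpha$ is nowhere dense, but their union is not.* Apply Lemma 5.1 to $\langle A_\alpha:\alpha<\tau\rangle$.

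*The union of the $A_\alpha$ is nowhere dense.* Then its complement $Q$ is dense. List $Q\times\tau$ as $\{(x_\xi,i_\xi):\xi<\tau\}$. By the definition of $Q$ and the regularity of $\tau$, we can recursively choose disjoint bounded intervals $I_\xi$ with $x_\xi\in\overline{I_\xi}$. The sets $\bigcup\{I_\xi:i_\xi=i\}$, for $i<\tau$, are disjoint and dense.

### 5.3. Singular cardinality of uncountable cofinality

Assume SCH, and suppose that $\tau>\mathfrak c$ and $\omega<\kappa=\operatorname{cf}\tau<\tau$. Write $S=S_\kappa$.

For $\nu\ge\mathfrak c$ we have $(\nu^+)^\omega=\nu^+$. Thus, by adding cluster points of sequences in $\omega_1$ steps, any subset of $X$ of size $\nu^+$ extends to a countably compact subspace of the same size. We can therefore choose a continuous increasing sequence $\langle X_\alpha:\alpha<\kappa\rangle$ with union $X$ such that:

- the cardinals $\nu_\alpha=|X_\alpha|$ strictly increase to $\tau$, and $\nu_0>\mathfrak c+\kappa$;
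- for $\delta\in S$, the subspace $X_{\delta+1}$ is countably compact and has size $\theta_\delta=\nu_\delta^+$.

The other successor steps are used to exhaust $X$. Note that $\operatorname{cf}\nu_\delta=\omega$ for $\delta\in S$.

Every nonempty open $W$ has size $\tau$. So for each $\alpha<\kappa$ there is $\beta<\kappa$ with $|W\cap X_\beta|\ge\nu_\alpha$. Passing to closure points of this assignment gives
$$|W\cap X_\delta|=\nu_\delta\quad\text{for almost all }\delta\in S.\tag{1}$$

**Case 1.** For some nonempty open $U$, the set $S'=\{\delta\in S:|U\cap X_{\delta+1}|\le\nu_\delta\}$ is stationary.

For $\delta\in S'$, let $Q_\delta$ be the set of $\nu_\delta$-robust points in $U\cap X_{\delta+1}$. Let $W$ be nonempty open with $\overline W\subseteq U$. By (1), for unboundedly many $\delta\in S'$ the countably compact set $\overline W\cap X_{\delta+1}$ has size exactly $\nu_\delta$. By Lemma 5.2(1), it then meets $Q_\delta$.

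By $\pi$-regularity, every nonempty open subset of $U$ thus meets $Q_\delta$ for unboundedly many $\delta$. Lemma 5.2(2) shows that $U$ is $\tau$-resolvable.

From now on assume that Case 1 fails. For $\delta\in S$ put $R_\delta=X_{\delta+1}\setminus X_\delta$. These sets are disjoint, and every nonempty open $W$ satisfies
$$|W\cap R_\delta|=\theta_\delta\quad\text{for almost all }\delta\in S.\tag{2}$$
Call $A\subseteq\bigcup_{\delta\in S}R_\delta$ *thin* if $|A\cap R_\delta|\le\nu_\delta$ for all $\delta\in S$. Call a point $x$ *persistent* if for every thin $B$ and every $\gamma<\kappa$ there is a thin $A$, disjoint from $B\cup X_\gamma$, with $x\in\overline A$.

**Case 2.** The set $Q$ of persistent points is dense.

List $Q\times\tau$ as $\{(x_\xi,i_\xi):\xi<\tau\}$, and choose $\gamma_\xi<\kappa$ with $\xi<\nu_{\gamma_\xi}$. Recursively choose thin sets $A_\xi$ with $x_\xi\in\overline{A_\xi}$, disjoint from $X_{\gamma_\xi}$ and from $\bigcup_{\eta<\xi}A_\eta$.

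This is possible because the last union is thin. Indeed, $A_\eta$ can meet $R_\delta$ only if $\gamma_\eta\le\delta$, and then $\eta<\nu_\delta$. The sets $\bigcup\{A_\xi:i_\xi=i\}$, for $i<\tau$, are disjoint and dense.

**Case 3.** Some nonempty open $U$ contains no persistent point.

For each $x\in U$, choose a thin $B_x$ and $\gamma_x<\kappa$ witnessing that $x$ is not persistent. Increase $\gamma_x$ so that $x\in X_{\gamma_x}$. Put
$$R'_\delta=R_\delta\setminus\bigcup\{B_x:x\in U\cap X_\delta\}.$$
At most $\nu_\delta$ points have been removed, so (2) also holds for $R'_\delta$. Well-order $R'_\delta$ in type $\theta_\delta$, and let $D^\delta_\beta$ be its initial segment of type $\beta$.

**Claim 1.** *For every nonempty open $W\subseteq U$ and every $f\in\prod_{\delta\in S}\theta_\delta$, there is a nonempty open $W'$ such that $\overline{W'}\subseteq W$ and $W'\cap D^\delta_{f(\delta)}=\emptyset$ for all sufficiently large $\delta\in S$.*

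Pick $x\in W$. The set
$$A=\bigcup\{D^\delta_{f(\delta)}:\delta\in S,\ \delta\ge\gamma_x\}$$
is thin and disjoint from $B_x\cup X_{\gamma_x}$. Hence $x\notin\overline A$. Choose $W'$ with closure inside $W\setminus\overline A$. This proves Claim 1.

**Claim 2.** *Let $W\subseteq U$ be nonempty open. For almost all $\delta\in S$ there is an escape tree in $W$ for $\langle D^\delta_\beta:\beta<\theta_\delta\rangle$.*

We play against many strategies at once, a device familiar from work on mutual stationarity [3]. For $\delta\in S$, consider the following game, starting from $W_0=W$. In round $n$, player I chooses $\beta_n<\theta_\delta$. Player II must answer with an open set $W_{n+1}$ such that
$$\overline{W_{n+1}}\subseteq W_n,\qquad W_{n+1}\cap R'_\delta\ne\emptyset,\qquad W_{n+1}\cap D^\delta_{\beta_n}=\emptyset .$$
Player II wins if the play is infinite. The game is closed, so it is determined by the Gale–Stewart theorem. The answers given by a winning strategy for II, together with $W$, form an escape tree in $W$.

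Let $T$ be the set of $\delta\in S$ for which I has a winning strategy, and fix such strategies $\sigma_\delta$. We construct a single sequence $\langle W_n\rangle$. Suppose $W_0,\dots,W_n$ have been chosen. If $\delta\in T$ and $W_1,\dots,W_n$ are legal answers against $\sigma_\delta$, let $f_n(\delta)$ be the next move of $\sigma_\delta$. Otherwise let $f_n(\delta)=0$. Obtain $W_{n+1}$ by applying Claim 1 to $W_n$ and $f_n$.

By (2), Claim 1 and the countable completeness of the club filter, almost all $\delta\in S$ have the following property: for every $n$, the set $W_{n+1}$ meets $R'_\delta$ and misses $D^\delta_{f_n(\delta)}$. Such a $\delta$ cannot belong to $T$, since our sequence would be an infinite legal play against $\sigma_\delta$. This proves Claim 2.

For each $\delta\in S$, apply Lemma 5.1 to the sequence $\langle D^\delta_\beta:\beta<\theta_\delta\rangle$ with $K=X_{\delta+1}$. This gives disjoint sets $L^\delta_\beta\subseteq X_{\delta+1}$ for $\beta\in S_{\theta_\delta}$. At most $\nu_\delta$ of them meet $X_\delta$. So every open set in which this sequence has an escape tree meets $L^\delta_\beta\cap R_\delta$ for almost all $\beta$.

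By Lemma 2.2 there are disjoint sets $E^\delta_i\subseteq R_\delta$ $(i<\theta_\delta)$, each of which meets all such open sets. Put
$$E_i=\bigcup\{E^\delta_i:\delta\in S,\ i<\theta_\delta\}\qquad(i<\tau).$$
These sets are pairwise disjoint. Since the $\theta_\delta$ increase to $\tau$, Claim 2 shows that each $E_i$ meets every nonempty open subset of $U$. Thus $U$ is $\tau$-resolvable, and Theorem C is proved. ∎

**Remark.** Countable compactness cannot be weakened to pseudocompactness in Theorem C. If $2^{\mathfrak c}=2^{\mathfrak c^+}$, which is consistent with SCH, Lipin [11] constructs a pseudocompact Tychonoff space with $|X|=\Delta(X)=\mathfrak c^+$ that is not $\mathfrak c^+$-resolvable.

## References

1. G. Bezhanishvili and D. Fernández-Duque, *The Baire closure and its logic*, arXiv preprint, 2021.
2. W. W. Comfort and S. García-Ferreira, *Resolvability: a selective survey and some new results*, Topology Appl. 74 (1996), 149–167.
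3. M. Foreman and M. Magidor, *Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$*, Acta Math. 186 (2001), 271–300.
4. A. Hajnal, I. Juhász and S. Shelah, *Splitting strongly almost disjoint families*, Trans. Amer. Math. Soc. 295 (1986), 369–387.
5. T. Jech, *Set Theory*, third edition, Springer, 2003.
6. I. Juhász, J. van Mill, L. Soukup and Z. Szentmiklóssy, *Some new results on $\Delta$-spaces*, arXiv:2510.04242.
7. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Resolvability of spaces having small spread or extent*, Topology Appl. 154 (2007), 144–154.
8. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Coloring Cantor sets and resolvability of pseudocompact spaces*, Comment. Math. Univ. Carolin. 59 (2018), 523–529.
9. A. Leiderman and P. Szeptycki, *On $\Delta$-spaces*, arXiv:2307.16047.
10. A. E. Lipin, *Resolvability and complete accumulation points*, arXiv:2301.12748.
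11. A. E. Lipin, *On resolvability, connectedness and pseudocompactness*, arXiv:2308.01259.
12. J. van Mill, *Every crowded pseudocompact ccc space is resolvable*, Topology Appl. 213 (2016), 127–134.
13. Y. F. Ortiz-Castillo and A. H. Tomita, *Pseudocompactness and resolvability*, Fund. Math. 241 (2018), 127–142.
14. O. Pavlov, *Problems on (ir)resolvability*, in: Open Problems in Topology II, Elsevier, 2007.
15. E. G. Pytkeev, *Resolvability of countably compact regular spaces*, Proc. Steklov Inst. Math. (2002), suppl. 2.
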